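\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}

\title{Largest strong cliques and Hadwiger number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how large a strong clique can be in a $K_k$-minor-free multigraph of maximum degree $\Delta$. Cames van Batenburg, de Joannis de Verclos, Kang and Pirot proved the upper bound $\frac32(k-2)\Delta$.

We show that the maximum is exactly $3(\Delta-1)+(k-4)\lfloor\frac32(\Delta-k+3)\rfloor$ whenever $k\ge9$ and $\Delta\ge7k$. We also determine it asymptotically, as $k\to\infty$, for all $\Delta\ge\frac45k$. The answer changes form at $\Delta=2k$ and again at $\Delta\approx4.138k$.

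Two problems of the same authors on connected matchings are settled along the way, one positively and one negatively.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, multigraphs are finite and have no loops. Two disjoint vertex sets are \emph{adjacent} if some edge joins them, and we often identify an edge with its pair of ends. A set of edges of a multigraph $G$ is a \emph{strong clique} if any two disjoint edges in it are adjacent. The largest size of a strong clique is the \emph{strong clique number} $\omega_2'(G)=\omega(L(G)^2)$, the basic lower bound on the strong chromatic index $\chi_2'(G)=\chi(L(G)^2)$. We write $\omega_2'(k,\Delta)$ for the maximum of $\omega_2'(G)$ over all $K_k$-minor-free multigraphs $G$ of maximum degree at most $\Delta$.

After work of Faudree, Schelp, Gy\'arf\'as and Tuza~\cite{FSGT} on planar graphs and of Kang and Van Loon~\cite{KL} on planar multigraphs, an arbitrary excluded clique minor was considered by Cames van Batenburg, de Joannis de Verclos, Kang and Pirot~\cite{CJKP}. To our knowledge, their main theorem has not been improved since.

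\begin{thm}[\cite{CJKP}]\label{thm:old}
If $k\ge4$, then $\omega_2'(k,\Delta)\le\frac32(k-2)\Delta$.
\end{thm}

\noindent
They also gave a construction which, for large $\Delta$, falls short of this bound by about $\frac32k^2$, and they left open whether it can be improved. When $\Delta=O(k)$, this gap is of the same order as the bound itself. Our first theorem closes the gap by showing that the construction is optimal.

\begin{thm}\label{thm:exact}
If $k\ge9$ and $\Delta\ge7k$, then
\[
\omega_2'(k,\Delta)=3(\Delta-1)+(k-4)\left\lfloor\tfrac32(\Delta-k+3)\right\rfloor .
\]
\end{thm}

For smaller degrees other multigraphs take over. To describe the outcome, let $\gamma(x,\rho)=(\sqrt{x}-\sqrt{x-\rho})^2$ and
\[
\varphi(x)=
\begin{cases}
x&\text{if }0<x\le2,\\[2pt]
\displaystyle\max_{0\le\rho\le1}\left\{\tfrac32\rho(x-\rho)+(1-\rho)\bigl(x-\rho+\gamma(x,\rho)\bigr)\right\}&\text{if }x>2.
\end{cases}
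\]
A matching that is a strong clique is called a \emph{connected matching}. Contracting a connected matching of size $k$ gives a $K_k$-minor, so the upper bound below applies to all $K_k$-minor-free multigraphs.

\begin{thm}\label{thm:asymptotic}
Every multigraph $G$ of maximum degree at most $\Delta$ with no connected matching of size $k$ satisfies $\omega_2'(G)\le\varphi(\Delta/k)k^2$. Moreover,
\[
\omega_2'(k,\Delta)=(1-o(1))\,\varphi(\Delta/k)\,k^2
\]
as $k\to\infty$, uniformly over $\Delta\ge\frac45k$.
\end{thm}

\noindent
As we check in Section~\ref{sec:constructions}, $\varphi(x)>x$ exactly when $x>2$, and $\varphi(x)=\frac32(x-1)$ exactly when $x\ge2+\frac47\sqrt{14}\approx4.138$. Thus Theorem~\ref{thm:asymptotic} replaces the leading constant $\frac32$ of Theorem~\ref{thm:old} by the optimal one for each fixed ratio $\Delta/k\ge\frac45$. It also shows that $7k$ cannot be replaced by $4k$ in Theorem~\ref{thm:exact}.

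For $\Delta<\frac45k$ the excluded minor makes little difference. Lu, Qiao, Ying and Song~\cite{LQYS} recently proved that $\omega_2'(G)\le\frac54\Delta^2$ for every multigraph $G$ of maximum degree $\Delta$, and in this range the blown-up $5$-cycle with $5\lfloor\Delta/2\rfloor^2$ edges is $K_k$-minor-free. We do not use their result.

Below the first threshold we can be more precise.

\begin{thm}\label{thm:small}
If $\Delta\le2k-2$, then every multigraph $G$ of maximum degree at most $\Delta$ with no connected matching of size $k$ satisfies $\omega_2'(G)\le(k-\frac12)\Delta$.
\end{thm}

\noindent
For simple graphs, this is the first of the two cases of the closing conjecture of~\cite{CJKP}. The second case, the bound $(k-1)\Delta$ for $\Delta\ge2k-1$, is already contained in the corollary drawn there from a theorem of Chv\'atal and Hanson~\cite{CH}. So that conjecture is true.

It was also suggested in~\cite[Section~7]{CJKP} that, for $k\ge5$, Theorem~\ref{thm:old} might survive if one only excludes connected matchings of size $k$. We show that this fails for all large $k$. The main conjecture of~\cite{CJKP}, that the bound of Theorem~\ref{thm:old} holds for $\chi_2'$, is not resolved here.

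\subsection*{Outline of the paper}
Section~\ref{sec:frames} finds clique minors among the odd cycles of a strong clique. Section~\ref{sec:constructions} contains the lower bounds. In Section~\ref{sec:upper} we complete the proof of Theorem~\ref{thm:asymptotic} and prove Theorem~\ref{thm:small}. In Section~\ref{sec:exact} we prove Theorem~\ref{thm:exact}, obtaining on the way a short proof of Theorem~\ref{thm:old} for $k\ge5$. Section~\ref{sec:matchings} separates connected matchings from clique minors.

\section{Odd cycles in strong cliques}\label{sec:frames}

Let $X$ be a strong clique of $G$ and let $H=(V(G),X)$. Adjacency always refers to $G$. We constantly use the following observation: if $e\in X$ is disjoint from a subgraph $D$ of $H$, then the vertices of $D$ adjacent to $e$ form a vertex cover of $D$.

A \emph{frame} is a subgraph of $H$ whose components are single edges and odd cycles. Its \emph{rank} is its matching number, so a frame of rank $\nu$ with $\tau$ cycles has $2\nu+\tau$ vertices. Such subgraphs are central to the proof of Theorem~\ref{thm:old} in~\cite{CJKP}. From there we also take the idea of forming an extra branch set from one vertex of each cycle.

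Recall that $D$ is \emph{factor-critical} if $D-v$ has a perfect matching for every vertex $v$.

\begin{lemma}\label{lem:cover}
Let $D$ be a factor-critical subgraph of $H$ on $2s+1\ge3$ vertices. Then $D$ has a spanning frame with exactly one cycle. If $W$ is the vertex set of a frame disjoint from $D$, then at least $\frac12(s+1)|W|$ edges of $G$ join $D$ to $W$.
\end{lemma}

\begin{proof}
Let $vw$ be an edge of $D$. The union of perfect matchings of $D-v$ and $D-w$ contains an even alternating path from $v$ to $w$. With $vw$ this forms an odd cycle, and either matching covers the remaining vertices.

It follows that every vertex cover of $D$ has at least $s+1$ vertices. So the two ends of each edge of the frame on $W$ together send at least $s+1$ edges to $D$. Sum these inequalities with weight $1$ for single edges and $\frac12$ for edges of cycles.
\end{proof}

\begin{lemma}\label{lem:path}
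Let $C_1,\dots,C_t$ be disjoint odd cycles of $H$, and let $e,f\in X$ be disjoint from them. Then $G$ has a path $v_1\dots v_t$ with $v_i\in V(C_i)$ such that $v_1$ is adjacent to $e$ and $v_t$ is adjacent to $f$. The same holds with $e$ or $f$ or both omitted.
\end{lemma}

\begin{proof}
Let $R_1$ be the set of vertices of $C_1$ adjacent to $e$, or $V(C_1)$ if $e$ is omitted. For $i>1$ let $R_i$ be the set of vertices of $C_i$ adjacent to $R_{i-1}$. A vertex cover of an odd cycle contains more than half of its vertices, and hence both ends of an edge. By induction, each $R_i$ is a vertex cover of $C_i$. In particular $R_t$ meets the vertex cover of $C_t$ given by $f$. Trace back from a common vertex.
\end{proof}

\begin{lemma}\label{lem:cycles}
If $k\ge5$ and $G$ is $K_k$-minor-free, then every frame of rank $k-1$ has at most $k-4$ cycles.
\end{lemma}

\begin{proof}
Suppose that such a frame has at least $k-3\ge2$ cycles. Then either it has at most two single edges and all its cycles have length at most $5$, or it consists of one $7$-cycle and some triangles.

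In the first case, Lemma~\ref{lem:path} gives a path $S$ that uses one vertex of each cycle and is adjacent to the single edges. The rest of the frame has a perfect matching, whose $k-1$ edges are adjacent to $S$ and to each other. This is a $K_k$-minor.

In the second case, label the $7$-cycle $C$ by $\mathbb Z_7$ and fix an order of the triangles. For $i\in\{0,1\}$, Lemma~\ref{lem:path} gives a path $S_i$ through the triangles whose first vertex $w_i$ is adjacent to $\{i-2,i-1\}$ and whose last vertex is adjacent to $\{i+1,i+2\}$. If $S_i$ is adjacent to both $j$ and $j+3$, then $S_i\cup\{j\}$ is adjacent to all three edges of the perfect matching of $C-j$, and we get a $K_k$-minor as before. Otherwise the two specified neighbours of $S_i$ must be $i-1$ and $i+1$, and $S_i$ has no neighbour on $C$ outside $\{i-1,i,i+1\}$. Then $w_0\ne w_1$, as only $w_0$ is adjacent to $-1$. So $w_0w_1$ is an edge of the first triangle that is not adjacent to $\{3,4\}$, a contradiction.
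\end{proof}

With $k-4$ triangles, the adjacencies are forced.

\begin{lemma}\label{lem:rigid}
Let $G$ be $K_{t+4}$-minor-free, and consider a frame made of $t\ge1$ triangles and three single edges $e_a,e_b,e_c$. The triangles can be labelled $a_ib_ic_i$ $(1\le i\le t)$ so that $A=\{a_1,\dots,a_t\}$, $B=\{b_1,\dots,b_t\}$ and $C=\{c_1,\dots,c_t\}$ satisfy the following.
\begin{enumerate}
\item[(i)] The sets $A$, $B$, $C$ are cliques, and no other edges join distinct triangles.
\item[(ii)] The edge $e_a$ is adjacent to every vertex of $B\cup C$ and to no vertex of $A$, and symmetrically for $e_b$ and $e_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
No connected set consisting of one vertex of each triangle is adjacent to all of $e_a,e_b,e_c$, since it would give a $K_{t+4}$-minor. So the path given by Lemma~\ref{lem:path} for $e_b$ and $e_c$ is not adjacent to $e_a$. Each triangle has at most one vertex not adjacent to $e_a$. Hence the vertex set $A$ of this path does not depend on the order of the triangles. Varying the order, we see that $A$ is a clique and that each of its vertices is adjacent to $e_b$ and $e_c$. Define $B$ and $C$ in the same way. Then (ii) holds, and so the three sets are disjoint. If $a_i$ were adjacent to $b_j$ with $i\ne j$, then $(A\setminus\{a_j\})\cup\{b_j\}$ would be connected and adjacent to $e_a,e_b,e_c$. By symmetry, (i) follows.
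\end{proof}

\section{Extremal and nearly extremal multigraphs}\label{sec:constructions}

We start with some facts about $\varphi$. The expression maximised in its definition equals
\[
x+\tfrac{\rho}{2}(x-2-\rho)+(1-\rho)\gamma(x,\rho)
=\tfrac32(x-1)-(1-\rho)\left(\tfrac12(x-3-\rho)-\gamma(x,\rho)\right).
\]
The left side exceeds $x$ when $x>2$ and $\rho>0$ is small. The last bracket decreases in $\rho$, so the maximum is $\frac32(x-1)$ if and only if $x-4\ge2\gamma(x,1)$, that is, $x\ge2+\frac47\sqrt{14}$. Next, for $0\le\rho<x$ and $0\le\eta<x$, the AM--GM inequality gives
\begin{equation}\label{eq:gamma}
\frac{\eta(\rho-\eta)}{x-\eta}=2x-\rho-(x-\eta)-\frac{x(x-\rho)}{x-\eta}\le\gamma(x,\rho),
\end{equation}
with equality for $\eta=x-\sqrt{x(x-\rho)}\in[0,\rho]$. Note also that $\gamma(x,\rho)\le\rho^2/x$ and $\gamma(kx,k\rho)=k\gamma(x,\rho)$.

For $\Delta\ge7k$ we use the construction of~\cite[Section~3]{CJKP}. Let $t=k-4$ and take triangles $a_ib_ic_i$ joined as in Lemma~\ref{lem:rigid}(i). Add a triangle $abc$, join $a$ to $B\cup C$, $b$ to $A\cup C$ and $c$ to $A\cup B$, and attach a pendant edge to each of $a,b,c$. It is proved there that this graph is $K_k$-minor-free. Multiply the pendant edges until $a,b,c$ have degree $\Delta$. Give the sides of each triangle $a_ib_ic_i$ multiplicities $\lfloor d/2\rfloor,\lfloor d/2\rfloor,\lceil d/2\rceil$, where $d=\Delta-t-1$. The edges of these $t$ triangles and the $3\Delta-3$ edges meeting $\{a,b,c\}$ form a strong clique. This gives the lower bound in Theorem~\ref{thm:exact}, and that in Theorem~\ref{thm:asymptotic} for $\Delta\ge7k$.

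For $k\ge4$ and $\frac45k\le\Delta\le2k$, blow up each vertex of a $5$-cycle to a stable set of size $q=\lfloor(2k-1)/5\rfloor$. As observed in~\cite{CJKP}, a $K_k$-minor would need a singleton branch set, which is impossible since $2q<k-1$. Now add $\lfloor\Delta/2\rfloor-q$ parallel copies of a $2$-factor. All $5q\lfloor\Delta/2\rfloor=(1-o(1))k\Delta$ edges form a strong clique. In particular, Theorem~\ref{thm:small} is attained in this range when $k\equiv3\pmod5$ and $\Delta$ is even.

The remaining range needs a new construction. We control its minors by a small random perturbation, using a union bound in the style of Bollob\'as, Catlin and Erd\H{o}s~\cite{BCE}.

\begin{prop}\label{prop:random}
Let $0<\eps<\frac1{10}$ and let $k$ be sufficiently large in terms of $\eps$. If $2k<\Delta\le7k$, then $\omega_2'(k,\Delta)\ge\varphi(\Delta/k)k^2-O(\eps k^2)$, with an absolute implied constant.
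\end{prop}

\begin{proof}
Let $x=\Delta/k$, let $\rho$ attain the maximum defining $\varphi(x)$, and let $\eta\in[0,\rho]$ give equality in~\eqref{eq:gamma}. With $n=(1-5\eps)k$, put
\[
r=\lfloor\rho n\rfloor,\quad y=\lfloor\eta n\rfloor,\quad u=\lfloor(1-\rho)n\rfloor,\quad
z=\left\lfloor u\,\frac{\Delta-2r+y}{\Delta-y}\right\rfloor\le u .
\]
Take disjoint triangles $T_i=a_ib_ic_i$ for $1\le i\le r$, and stable sets $U$ and $Z$ of sizes $u$ and $z$. Let
\[
Y=\{b_1,\dots,b_y\},\qquad N=\{a_1,\dots,a_r\}\cup\{b_{y+1},\dots,b_r\}.
\]
Join $U$ completely to $N\cup Z$, and join $Z$ completely to $Y$. Independently for each pair $i<j$, join $T_i$ to $T_j$ as follows. With probability $1-\eps$, use the matching $a_ic_j,b_ib_j,c_ia_j$. Otherwise call the pair \emph{perturbed}, pick $v\in T_i\cup T_j$ uniformly at random, and use all edges between the two triangles except those from $v$ to vertices outside $Y$. Call the resulting graph $G$.

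Let $X$ consist of the edges inside the $T_i$ and the edges meeting $U$. We check that $X$ is a strong clique. In either outcome, every edge of $T_i$ is adjacent to every edge of $T_j$. The edges meeting $U$ form a complete bipartite graph, and every vertex of $U$ is adjacent to every triangle edge except the edges $b_ic_i$ with $i\le y$. Each of those is adjacent to every vertex of $N\cup Z$, again in either outcome.

Next we show that, with probability $1-o(1)$, there is no $K_k$-minor. Call a vertex set of $G-U$ \emph{thin} if it meets each $T_i$ at most once, and \emph{plain} if it avoids $Y\cup Z$. A $K_k$-minor has at least $k-u\ge r+5\eps k$ branch sets in $G-U$. Discard those with more than $1/\eps$ vertices. There are at most $3\eps k$ of them, as $G-U$ has at most $3k$ vertices. Discard also the singleton branch set in $Z$, if there is one. At least $r+\eps k$ branch sets remain. At most $r$ of them are not thin. At most $r$ are not plain, since by connectivity each of these meets $Y$. Each shares a triangle with at most $2/\eps$ others. So, with $q=\lfloor\eps^2k/6\rfloor$, we can greedily choose $q$ thin branch sets and $q$ further plain ones so that no triangle meets two of the $2q$ sets.

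Now fix any $q$ thin and $q$ plain sets, each of size at most $1/\eps$, with no triangle meeting two of them. Let $S$ be one of the thin sets and $S'$ one of the plain sets. If $S\cap T_i=\{v\}$ and $S'$ meets $T_j$, then $v$ has no neighbour in $S'\cap T_j$ with probability at least $\eps/6$. No vertex of $Z$ is adjacent to $S'$. So $S$ and $S'$ are nonadjacent with probability at least $p=(\eps/6)^{1/\eps^2}$. These $q^2$ events depend on disjoint sets of pairs of triangles, and so are independent. Hence the probability of a $K_k$-minor is at most $(3k+1)^{2q/\eps}(1-p)^{q^2}=o(1)$.

By Chernoff's bound, we may thus fix a $K_k$-minor-free outcome in which each triangle lies in at most $2\eps k$ perturbed pairs. Each triangle vertex then sends at most $r+4\eps k$ edges to other triangles.

It remains to multiply edges of $X$. Let each vertex of $Z$ in turn send $\Delta-y\ge u$ edges to $U$, dealing them out cyclically. Each vertex of $U$ receives at most $\Delta-2r+y=\Delta-|N|$ of them. Put $L=\Delta-r-\lceil4\eps k\rceil\ge2u+2$, and let $d_i=z$ for $i\le y$ and $d_i=u$ otherwise. Give $a_ib_i$, $a_ic_i$, $b_ic_i$ the respective multiplicities
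\[
\left\lfloor\tfrac12(L-u-d_i)\right\rfloor,\qquad
\left\lfloor\tfrac12(L-u+d_i)\right\rfloor,\qquad
\left\lfloor\tfrac12(L+u-d_i)\right\rfloor .
\]
All degrees are now at most $\Delta$. Since $\sum_i(u+d_i)=u(2r-y)+yz$, we obtain
\begin{align*}
|X|&\ge\tfrac32r(\Delta-r)+\tfrac12u(2r-y)+z\left(\Delta-\tfrac32y\right)-O(\eps k^2)\\
&=\tfrac32r(\Delta-r)+u\left(\Delta-r+\frac{y(r-y)}{\Delta-y}\right)-O(\eps k^2).
\end{align*}
As $r,y,u$ are within $O(\eps k)$ of $\rho k,\eta k,(1-\rho)k$, this is $\varphi(x)k^2-O(\eps k^2)$.
\end{proof}

\section{A bound for all degrees}\label{sec:upper}

Let $G$ have maximum degree at most $\Delta$ and no connected matching of size $k$. Let $X$ be a strong clique of $G$ and let $H=(V(G),X)$. Counting edges around a Tutte--Berge set is classical~\cite{CH,BK}, and it was used in~\cite{KL,CJKP} for the case $X=E(G)$. Our gain comes from the degree used up by the edges that make the different parts of $H$ adjacent.

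By the Gallai--Edmonds theorem, in the form of~\cite[Theorem~2.2.3]{Die}, there is a set $U$ such that all components of $H-U$ are factor-critical and $H$ has a matching from $U$ into distinct components of $H-U$. Let $Z$ be the set of isolated vertices of $H-U$. Let $D_1,\dots,D_r$ be the other components, where $D_i$ has $2s_i+1$ vertices, and let $D$ be the union of their vertex sets. Put
\[
u=|U|,\qquad s=\sum_{i=1}^r s_i\ge r,\qquad \nu=u+s .
\]
Then $H$ has a matching of size $\nu$, so $\nu\le k-1$.

Let $\beta$ be the number of edges of $G$ between distinct $D_i$. None of these is in $X$. If $s_i\le s_j$, then by Lemma~\ref{lem:cover} the number of edges between $D_i$ and $D_j$ is at least
\[
\tfrac12(s_i+1)(2s_j+1)=2s_i+2s_j-1+(s_i-1)\left(s_j-\tfrac32\right)\ge2s_i+2s_j-1 .
\]
Summing over all pairs gives
\begin{equation}\label{eq:beta}
\beta\ge3\binom r2+2(r-1)(s-r).
\end{equation}

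\begin{lemma}\label{lem:count}
If $|X|>(k-\frac12)\Delta$, then $2\le r<\Delta/3$ and, with $\gamma=\gamma(\Delta,r)$,
\begin{equation}\label{eq:count}
|X|\le\tfrac32r(\Delta-r+1)+(k-1-r)(\Delta-r+\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Each edge of $X$ meets $U$ or lies in some $D_i$, so
\[
|X|\le\left(\nu+\tfrac r2\right)\Delta-\beta\le\left(k-\tfrac12\right)\Delta+\tfrac12(r-1)(\Delta-3r).
\]
This gives $2\le r<\Delta/3$.

For $v\in U\cup Z$, let $f(v)$ be the number of edges of $G$ from $v$ to $D$. For $v\in U$, let $g(v)$ be the number of edges of $X$ from $v$ to $Z$. The $D_i$ contain at most $(s+\frac r2)\Delta-\beta-\frac12\sum_{v\in U\cup Z}f(v)$ edges in total. Splitting each edge inside $U$ between its ends, we see that at most $\frac12\sum_{v\in U}(\Delta+f(v)+g(v))$ edges of $X$ meet $U$. Therefore
\begin{equation}\label{eq:split}
|X|\le\left(s+\tfrac r2\right)\Delta-\beta+\frac12\sum_{v\in U}(\Delta+g(v))-\frac12\sum_{z\in Z}f(z).
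\end{equation}

For $v\in U$ put $y_v=\max\{0,2r-f(v)\}<\Delta$, so that $g(v)\le\Delta-2r+y_v$. If $vz\in X$ with $z\in Z$, then $f(v)+f(z)\ge2r$ by Lemma~\ref{lem:cover}, and so $f(z)\ge y_v$. Since $z$ lies in at most $\Delta-f(z)$ edges of $X$,
\[
\sum_{z\in Z}f(z)\ge\sum_{vz\in X,\ z\in Z}\frac{f(z)}{\Delta-f(z)}\ge\sum_{v\in U}g(v)\frac{y_v}{\Delta-y_v}.
\]
Thus the last two terms of~\eqref{eq:split} add up to at most
\[
\sum_{v\in U}\left(\frac\Delta2+\frac{g(v)}2\cdot\frac{\Delta-2y_v}{\Delta-y_v}\right).
\]
A summand with $y_v\ge\Delta/2$ is at most $\Delta/2\le\Delta-r$. Any other is at most
\[
\frac\Delta2+\frac{(\Delta-2r+y_v)(\Delta-2y_v)}{2(\Delta-y_v)}=\Delta-r+\frac{y_v(r-y_v)}{\Delta-y_v}\le\Delta-r+\gamma,
\]
by~\eqref{eq:gamma}. Using~\eqref{eq:beta} and $2(r-1)\ge r$, we conclude that
\[
|X|\le\tfrac32r(\Delta-r+1)+(s-r)(\Delta-r)+u(\Delta-r+\gamma).
\]
As $s-r+u\le k-1-r$, this implies~\eqref{eq:count}.
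\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:asymptotic} and~\ref{thm:small}]
The lower bound was proved in Section~\ref{sec:constructions}. For the upper bounds, since $\varphi(x)\ge x$, we may assume that Lemma~\ref{lem:count} applies. For any $n\ge\Delta/2$, the inequality $\gamma\le r^2/\Delta$ gives
\begin{equation}\label{eq:low}
(n-r)(r-\gamma)\ge\tfrac r2(\Delta-2r)\left(1-\tfrac r\Delta\right)\ge\tfrac r2(\Delta-3r).
\end{equation}
The right side of~\eqref{eq:count} equals
\[
\left(k-\tfrac12\right)\Delta+\tfrac12(r-1)(\Delta-3r)-(k-1-r)(r-\gamma),
\]
so Theorem~\ref{thm:small} follows from~\eqref{eq:low} with $n=k-1$.

Adding $\Delta-\frac52r+\gamma>0$ to the right side of~\eqref{eq:count}, we get
\begin{align*}
|X|&\le\tfrac32r(\Delta-r)+(k-r)(\Delta-r+\gamma)\\
&=k\Delta+\tfrac r2(\Delta-3r)-(k-r)(r-\gamma).
\end{align*}
If $\Delta>2k$, the first line is at most $\varphi(\Delta/k)k^2$, as one sees by taking $\rho=r/k$. If $\Delta\le2k$, the second line is at most $k\Delta$ by~\eqref{eq:low} with $n=k$.
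\end{proof}

\section{The exact value for large degrees}\label{sec:exact}

We keep the notation of Section~\ref{sec:upper}, and now assume that $G$ is $K_k$-minor-free with $k\ge5$. We need one more bound on $|X|$.

Let $m$ be the size of a largest matching of $H$ between $U$ and $Z$. Starting from it and using augmenting paths, we can match $U$ into distinct components of $H-U$, exactly $m$ of which are vertices of $Z$. In each $D_i$ that is used, add a perfect matching of the remaining vertices. In each of the other
\[
\tau=r-(u-m)
\]
components $D_i$, add a spanning frame with one cycle. This gives a frame $F$ of rank $\nu$ with $\tau$ cycles. By Lemma~\ref{lem:cycles} if $\nu=k-1$, and by $\tau\le r\le\nu$ otherwise,
\begin{equation}\label{eq:slope}
2\nu+\tau\le3(k-2).
\end{equation}

By K\H{o}nig's theorem, the edges of $H$ between $U$ and $Z$ have a vertex cover $Q$ of size $m$. Give weight $1$ to the vertices of $U\cap Q$, weight $0$ to those of $Z\setminus Q$, and weight $\frac12$ to all others. The ends of each edge of $X$ have total weight at least $1$. The weights add up to $s+\frac12(r+u+m)=\nu+\frac\tau2$, and each of the $\beta$ edges between distinct $D_i$ has two ends of weight $\frac12$. Hence
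\begin{equation}\label{eq:frac}
|X|\le\tfrac12(2\nu+\tau)\Delta-\beta .
\end{equation}
Already \eqref{eq:slope} and~\eqref{eq:frac} give Theorem~\ref{thm:old} for $k\ge5$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Only the upper bound remains. Put $t=k-4\ge5$, so that $\Delta\ge7t+28$, and suppose that
\begin{equation}\label{eq:assume}
|X|\ge3\Delta-2+t\left\lfloor\tfrac32(\Delta-t-1)\right\rfloor .
\end{equation}
Writing $K=\frac32(t+2)\Delta-3\binom{t+1}2$, we then have
\begin{equation}\label{eq:K}
|X|\ge K-2-\tfrac t2>K-t .
\end{equation}

\begin{claim}\label{clm:r}
We have $r\ge t$.
\end{claim}
\begin{proof}
Since $K-t>(k-\frac12)\Delta$, Lemma~\ref{lem:count} applies, and $\gamma\le r^2/\Delta\le k/7$. With $k/7$ in place of $\gamma$, the right side of~\eqref{eq:count} is increasing in $r$ for $r\le t$. So $r\le t-1$ would give
\[
|X|\le\tfrac32(t-1)(\Delta-t+2)+4\left(\Delta-t+1+\tfrac k7\right)=K-\tfrac\Delta2+2t+1+\tfrac{4k}7,
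\]
which is less than $K-2-\frac t2$.
\end{proof}

\begin{claim}\label{clm:nu}
We have $\nu=t+3$ and $\tau=t$.
\end{claim}
\begin{proof}
If \eqref{eq:slope} is strict, then \eqref{eq:beta}, \eqref{eq:frac} and Claim~\ref{clm:r} give $|X|\le K+3t-\frac\Delta2\le K-14-\frac t2$, contrary to~\eqref{eq:K}. So $2\nu+\tau=3t+6$. If $\nu\le t+2$, then $\tau=r=t+2$, and the same inequalities give $|X|\le K-3(t+1)$, which is again too small.
\end{proof}

\begin{claim}\label{clm:m}
We have $m=u$ and $r=t$.
\end{claim}
\begin{proof}
Suppose not. As $r=t+u-m$ and $u+r\le u+s=t+3$, we have $u-m=1$, $r=t+1$ and $u\in\{1,2\}$. By \eqref{eq:frac} and~\eqref{eq:K},
\[
\beta<3\binom{t+1}2+t .
\]
Hence $s=r$ by~\eqref{eq:beta}. So $u=2$, $m=1$, and every $D_i$ is a triangle, possibly with parallel edges. Write $U=\{p,q\}$, where $F$ contains the edges $px$ and $qz$ with $x\in V(D_{t+1})$ and $z\in Z$.

Any two of the triangles are joined by at least three edges. By the bound on $\beta$, some triangle, say $D_1$, is joined to $D_{t+1}$ by exactly three. Any two vertices of either triangle send at least two edges to the other, so these three edges form a perfect matching.

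Apply Lemma~\ref{lem:rigid} to $F$, with $e_a=px$, $e_b=qz$, and $e_c$ the edge of $F$ in $D_{t+1}-x$. Since $c_1$ is not adjacent to $e_c$, it is adjacent to $x$. Since $b_1$ is adjacent to $e_c$, it is not adjacent to $x$. As $b_1$ is adjacent to $e_a$, it is therefore adjacent to $p$. If $p$ were adjacent to $z$, then
\[
\{a_1\},\dots,\{a_t\},\quad e_b,\quad e_c,\quad B\cup\{p\},\quad C\cup\{x\}
\]
would be the branch sets of a $K_{t+4}$-minor. So $p$ is not adjacent to $z$, and, as $m=1$, no edge of $X$ joins $p$ to $Z$.

Thus each edge of $X$ meets $q$ or lies within the $3t+4$ vertices of $D\cup\{p\}$. At least $2(t+1)$ edges join $D$ to $\{q,z\}$, so
\[
|X|\le\Delta+\tfrac12(3t+4)\Delta-\beta-(t+1)\le K-(t+1),
\]
contrary to~\eqref{eq:K}.
\end{proof}

Let $o_i$ be the number of edges of $G$ leaving $D_i$. By Claims~\ref{clm:nu} and~\ref{clm:m}, $F-V(D_i)$ is a frame on $3t+5-2s_i$ vertices, and $u+\sum_i(s_i-1)=3$. Lemma~\ref{lem:cover} gives $o_i\ge\frac12(s_i+1)(3t+5-2s_i)$. This bound equals $3t+3$ if $s_i=1$. As $t\ge5$, it is at least $3t+9$ if $s_i\in\{2,3,4\}$. Put
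\[
\delta_0=\sum_{v\in U}(\Delta-d_H(v))+|E(H[U])|,\qquad
\delta_i=\left\lfloor\tfrac12(o_i-3t-3)\right\rfloor\ge0\quad(1\le i\le t).
\]
Exactly $u\Delta-\delta_0$ edges of $X$ meet $U$, and the number of edges in $D_i$ is at most
\[
\left\lfloor\tfrac12\bigl((2s_i+1)\Delta-o_i\bigr)\right\rfloor\le(s_i-1)\Delta+\left\lfloor\tfrac32(\Delta-t-1)\right\rfloor-\delta_i .
\]
Comparing with~\eqref{eq:assume}, we find that
\begin{equation}\label{eq:delta}
\delta_0+\delta_1+\dots+\delta_t\le2 .
\end{equation}
In particular every $s_i$ is $1$, and $u=3$. So Lemma~\ref{lem:rigid} applies to $F$. We use its notation, and write $U=\{a,b,c\}$ with $a\in e_a$, $b\in e_b$, $c\in e_c$. Note that at most $\delta_0\le2$ of the edges meeting $U$ lie outside $X$.

\begin{claim}\label{clm:complete}
The vertex $a$ is adjacent to every vertex of $B\cup C$, and symmetrically for $b$ and $c$.
\end{claim}
\begin{proof}
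First suppose that some edge of $X$ joins $a$ to $D$, say $ab_1\in X$. For $j\ne1$ this edge is adjacent to $a_jc_j$, which by Lemma~\ref{lem:rigid} forces an edge $ac_j$. At least $t-3\ge2$ of these edges are in $X$. The same reasoning applied to two of them shows that $a$ is adjacent to every vertex of $B$. One more application shows that $a$ is adjacent to every vertex of $C$.

So it suffices to show that the set $P$ of vertices of $U$ with no edge of $X$ to $D$ is empty. At most $\delta_0$ triangles are adjacent to $P$. By~\eqref{eq:delta}, at least $t-2\ge3$ triangles $D_i$ are not adjacent to $P$ and have $\delta_i=0$. Each of these sends at most $3t+4-3(t-1)=7$ edges to $U\cup Z$.

Let $Z_P$ be the set of vertices of $Z$ joined to $P$ by an edge of $X$. Every vertex of $Z_P$, and every vertex of $U\setminus P$, has at least two neighbours in each of these triangles. So $2|Z_P|+2(3-|P|)\le7$, that is, $|Z_P|\le|P|$. Also, each vertex of $Z_P$ has degree at most $\Delta-6$ in $H$. Therefore
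\[
\sum_{v\in P}d_H(v)\le|P|(\Delta-6)+2|E(H[U])| .
\]
This gives $6|P|\le2\delta_0\le4$, so $P$ is empty.
\end{proof}

By Claim~\ref{clm:complete}, there are $i\ne j$ with $ab_i,ba_j\in X$. By Lemma~\ref{lem:rigid}, these two edges can only be adjacent through an edge $ab$. In the same way, $bc$ and $ac$ are edges of $G$. Every edge inside $U$ contributes at least $1$ to $\delta_0$, whether or not it is in $X$. So $\delta_0\ge3$, contradicting~\eqref{eq:delta}.
\end{proof}

\section{Connected matchings versus clique minors}\label{sec:matchings}

By Theorem~\ref{thm:asymptotic}, for $\Delta\ge\frac45k$ the two exclusions have asymptotically the same effect as $k\to\infty$. For fixed $k$ and growing $\Delta$ they differ. With only connected matchings of size $k$ excluded, Shannon's theorem gives $\omega_2'(G)\le\frac32(k-1)\Delta$, as noted in~\cite[Section~7]{CJKP}. We finish by showing that this coefficient is best possible for large $k$.

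\begin{prop}\label{prop:matching}
For all sufficiently large $k$ and all $\Delta\ge2k$, there is a multigraph $G$ of maximum degree at most $\Delta$ with no connected matching of size $k$ such that $\omega_2'(G)\ge3(k-1)(\lfloor\Delta/2\rfloor-k+2)$.
\end{prop}

\begin{proof}
Take $n=k-1$ disjoint triangles $T_1,\dots,T_n$ with sides of multiplicity $\lfloor\Delta/2\rfloor-k+2$. For each ordered pair $i\ne j$, choose $v_{ij}\in T_i$ uniformly and independently. Join $T_i-v_{ij}$ completely to $T_j-v_{ji}$ by simple edges, called \emph{cross edges}. All degrees are at most $\Delta$, and the edges of the triangles form a strong clique of the required size.

With probability $1-o(1)$, both of the following hold.
\begin{enumerate}
\item[(a)] For any two vertices in distinct triangles, at least $n/10$ other triangles are adjacent to neither.
\item[(b)] No connected matching has $q=\lfloor n/50\rfloor$ edges meeting $2q$ distinct triangles.
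\end{enumerate}
For (a), each other triangle qualifies independently with probability $\frac19$, so Chernoff's bound and a union bound apply. The probability that (b) fails is at most $(3n)^{2q}\bigl(1-(5/9)^4\bigr)^{\binom q2}=o(1)$.

Fix such an outcome and let $M$ be a connected matching. If $M$ has no cross edge, then $|M|\le n$. Otherwise, by (a), at most $9n/10$ of its edges lie in triangles. Each cross edge of $M$ shares a triangle with at most four others, so by (b) there are fewer than $5q\le n/10$ of them. In both cases $|M|<k$.
\end{proof}

\noindent
For $\Delta\ge2k^2$, these multigraphs have strong clique number greater than $\frac32(k-2)\Delta$. So the hypothesis on minors in Theorems~\ref{thm:old} and~\ref{thm:exact} cannot be relaxed to the one on connected matchings.

\begin{thebibliography}{9}

\bibitem{BK}
N.~Balachandran and N.~Khare.
Graphs with restricted valency and matching number.
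\emph{Discrete Math.}, 309:4176--4180, 2009.

\bibitem{BCE}
B.~Bollob\'as, P.~A. Catlin, and P.~Erd\H{o}s.
Hadwiger's conjecture is true for almost every graph.
\emph{European J. Combin.}, 1:195--199, 1980.

\bibitem{CJKP}
W.~Cames van Batenburg, R.~de Joannis de Verclos, R.~J. Kang, and F.~Pirot.
Strong chromatic index and Hadwiger number.
\emph{J. Graph Theory}, 2022. arXiv:1905.06031.

\bibitem{CH}
V.~Chv\'atal and D.~Hanson.
Degrees and matchings.
\emph{J. Combin. Theory Ser. B}, 20:128--138, 1976.

\bibitem{Die}
R.~Diestel.
\emph{Graph Theory}. Fifth edition, Springer, 2017.

\bibitem{FSGT}
R.~J. Faudree, R.~H. Schelp, A.~Gy\'arf\'as, and Zs.~Tuza.
The strong chromatic index of graphs.
\emph{Ars Combin.}, 29B:205--211, 1990.

\bibitem{KL}
R.~J. Kang and W.~van Loon.
Tree-like distance colouring for planar graphs of sufficient girth.
\emph{Electron. J. Combin.}, 26, 2019.

\bibitem{LQYS}
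Z.~Lu, C.~Qiao, Q.~Ying, and H.~Song.
The proof of the Faudree--Gy\'arf\'as--Schelp--Tuza conjecture.
arXiv:2611.38638, 2026.

\end{thebibliography}

\end{document}
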